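# Sharp asymptotics for queues with many sources, uniformly in buffer size and load

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fluid buffer is fed by $N$ independent stationary sources. We find its overflow probability and loss rate up to a factor $1+o(1)$. The sources may be heterogeneous, non-Markovian and long-range dependent. One formula covers small buffers, buffers of order $N$ and loads tending to one. For Markov sources it also covers all larger buffers, and it gives the constant that Kosten estimated by simulation. The smallest buffers obey an insensitive law. For Markovian packet sources we prove the conjecture $\alpha_N\sim\beta e^{-\gamma N}$ of Choudhury, Lucantoni and Whitt.

## 1. Introduction

Anick, Mitra and Sondhi [1] computed the law of the buffer content $Q$ for $N$ identical exponential on–off sources. Morrison [17] and Dominici and Knessl [10] derived its large-$N$ asymptotics, including prefactors. Their work rests on closed formulas for all the eigenvalues of that model. For other sources, the best results I know are the following.

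* **Logarithmic asymptotics** hold in great generality [20, 4, 8, 19, 15]. Mandjes and Kim [16] showed that the small-buffer exponent for on–off sources depends only on the mean on and off times.
* **Sharp asymptotics** are known in discrete time (Likhanov and Mazumdar [14]) and for Gaussian input (Dębicki and Mandjes [9]).
* **Bounds** follow from the Beneš method [3], and from martingales and change of measure [11, 7].
* **The tail constant.** For Markov sources, $P(Q>x)\sim\alpha_Ne^{-\delta x}$ as $x\to\infty$ [2]. The rate $\delta$ can be computed source by source, but $\alpha_N$ depends on a boundary problem for the joint chain. Kosten [13] estimated it by simulation. Choudhury, Lucantoni and Whitt [6] conjectured from numerical evidence that $\alpha_N\sim\beta e^{-\gamma N}$ for packet sources. The exponent $\gamma$ appears in [11, 4].

To my knowledge, the theorems below are the first sharp many-sources asymptotics for general continuous-time fluid sources. Theorem 1 needs no rate of mixing, and it does not assume that the most likely time to overflow is unique or nondegenerate. An entropy identity (Section 6) replaces such assumptions.

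## 2. Results

A *type* is the law of a stationary, right-continuous, piecewise constant rate process $r$ with these properties.

* **(H1)** It takes finitely many values in $[0,1]$ and has a finite mean number of jumps per unit time.
* **(H2)** Its autocovariance satisfies $\gamma(0)>0$ and $\gamma(t)\to0$ as $t\to\infty$.
* **(H3)** If $p$ is its largest value, then $P(r\equiv p\text{ on }[0,t])>0$ for every $t$.

A type is *Markov* if $r$ is a nonconstant function of an irreducible finite Markov chain $Z$. Other examples are on–off renewal sources with finite means, nonlattice cycles and unbounded on periods, however heavy their tails.

Fix a finite list of types and constants $\eta\in(0,1)$ and $B>0$. A *system* consists of independent sources $r_1,\dots,r_N$ of these types, in any proportions, and a capacity $C$ with
$$d:=C-\sum_iEr_i(0)>0,\qquad C\le\sum_ip_i-\eta N .$$
Put
$$R(t)=\sum_ir_i(t)-C,\qquad S(t)=\int_0^tR,\qquad X(t)=\int_{-t}^0R .$$
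The stationary content of an infinite buffer is $Q=\sup_{t\ge0}X(t)$. Let $L(x)$ be the stationary rate at which a buffer of size $x$ loses fluid. If $Q'$ is the maximum of $X$ before $X$ first becomes negative, then (Section 3)
$$L(x)=E[R(0)^+;\,Q'\ge x].\tag{1}$$

For a level $x>0$ define the scales
$$\varepsilon=d/N,\quad w=\sqrt{x/d},\quad \tau=w\wedge1,\quad \sigma=\sqrt{N\tau},\quad n=N\varepsilon^2\tau .$$
The large parameter is $n$. When $\varepsilon$ is fixed and $N\to\infty$, the condition $n\to\infty$ means $Nx\to\infty$. When $x\ge d$, it means $d/\sqrt N\to\infty$.

Let $\Lambda(\theta,t)=\log Ee^{\theta S(t)}$, and let $P^{\theta,t}$ have density $e^{\theta S(t)-\Lambda(\theta,t)}$. Put
$$J(\theta,t)=\theta x-\Lambda(\theta,t),\quad I(t)=\sup_{\theta\ge0}J(\theta,t),\quad I_*=\inf_{t>0}I(t),\quad G=\{t:I(t)\le I_*+\sqrt n\}.$$
We show that for large $n$ and $t\in G$ the supremum is attained at a unique $\theta=\theta(t)$. Under $P_t=P^{\theta(t),t}$ define $m=E_tR(0)$, $V=\operatorname{Var}S(t)$ and
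$$v_{jk}=\operatorname{Cov}(R(jt),R(kt))-\frac{\operatorname{Cov}(R(jt),S(t))\operatorname{Cov}(R(kt),S(t))}{V},\qquad j,k\in\{0,1\}.$$
The sources remain independent under $P_t$, so only single-source computations are needed. Let $(\xi_0,\xi_1)$ be Gaussian with means $(m,m)$ and covariance $(v_{jk})$, and let
$$\nu(dt)=e^{-I(t)}(2\pi V)^{-1/2}\,dt .$$

**Theorem 1.** Take any sequence of systems and levels with $n\to\infty$. Suppose either that $x\le Bd$, or that all types are Markov and $x$ is arbitrary. Then
$$P(Q>x)\sim\int_GE[\xi_0^+]\,d\nu,\qquad L(x)\sim\int_GE[\xi_0^+\xi_1^+]\,d\nu .$$
Moreover, for every bounded Lipschitz $g\ge0$,
$$E[g(R(0)/\sigma);\,Q>x]=\int_GE[\xi_0^+g(\xi_1/\sigma)]\,d\nu+o(P(Q>x)).$$

**Corollary 2.** Fix $C/N$, $x/N$ and the proportions of the types. Suppose $I$ has a unique minimizer $t_*$ and $I''(t_*)>0$. With all quantities evaluated at $t_*$, we have $v_{01}<0$ and
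$$P(Q>x)\sim\sqrt{1+\frac{v_{00}}{|v_{01}|}}\;\frac{e^{-I_*}}{\theta\sqrt{2\pi V}},\qquad L(x)\sim\sqrt{\frac{v_{11}+|v_{01}|}{2\pi}}\;P(Q>x).$$
Given $Q>x$, the variable $R(0)/\sqrt{v_{11}+|v_{01}|}$ is asymptotically standard normal.

Thus the discrete-time formula $e^{-I_*}/(\theta\sqrt{2\pi V})$ of [14] is too small in continuous time. The last assertion is the general counterpart of the Gaussian law in [10, §11.1].

For a Markov source with generator $\mathsf G_i$ and stationary law $\pi_i$, let $\kappa_i(\theta)$ be the Perron eigenvalue of $\mathsf G_i+\theta\operatorname{diag}(r_i)$. Let $l_i,h_i$ be positive left and right eigenvectors. Put
$$\kappa(\theta)=\sum_i\kappa_i(\theta)-\theta C,\qquad b(\theta)=\prod_i\frac{(\pi_ih_i)(l_i\mathbf 1)}{l_ih_i}.$$
Let $\delta$ be the positive zero of $\kappa$. At $\theta=\delta$, let $s_0^2$ be the sum over $i$ of the variances of $r_i$ under the laws proportional to $\pi_i(z)h_i(z)$. Define $s_1^2$ likewise with $l_i(z)$.

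**Theorem 3 (Kosten's constant).** Suppose all types are Markov, $n\to\infty$ and $x/(d\log n)\to\infty$. Then
$$P(Q>x)\sim\frac{s_0\,b(\delta)}{\sqrt{2\pi}\,\kappa'(\delta)}e^{-\delta x},\qquad L(x)\sim\frac{s_0s_1\,b(\delta)}{2\pi\,\kappa'(\delta)}e^{-\delta x}.$$
In particular, $\alpha_N\sim s_0b(\delta)/(\sqrt{2\pi}\,\kappa'(\delta))$ whenever $d/\sqrt N\to\infty$.

At fixed load it remains to treat $x=O(1/N)$. Let $\Lambda_0(\lambda)=\log Ee^{\lambda R(0)}$ have its minimum $-I_0$ at $\lambda_0$. Let $q^i_{aa'}$ be the mean number of jumps of $r_i$ from $a$ to $a'$ per unit time. Let $\Gamma$ be a compound Poisson process, independent of $R(0)$, with jump measure
$$\Pi=\sum_i\sum_{a\ne a'}\frac{q^i_{aa'}e^{\lambda_0a'}}{Ee^{\lambda_0r_i(0)}}\,\delta_{a-a'} .$$
Define $Q^\circ$ and $L^\circ$ by replacing $X$ with $X^\circ(t)=tR(0)+\int_0^t\Gamma$ in the definition of $Q$ and in (1).

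**Theorem 4 (insensitivity).** Let $N\to\infty$, $d\ge\eta N$ and $0\le x\le B/N$. Then $P(Q>x)\sim P(Q^\circ>x)$ and $L(x)\sim L^\circ(x)$. Uniformly in Borel sets $\mathcal B$,
$$P(Q>x,\,R(0)\in\mathcal B)=P(Q^\circ>x,\,R(0)\in\mathcal B)+o(N^{-1/2}e^{-I_0}).$$

For on–off sources, $X^\circ$ depends only on the mean on and off times. The Bessel-function corner law of [10, §5] therefore carries over to non-exponential sources. For Markov sources at fixed load, Theorems 1 and 4 together cover every $x\ge0$.

Finally, let $N$ i.i.d. stationary *packet* sources feed a server of speed $N$. Each has an irreducible finite chain with generator $\mathsf G$ and stationary law $\pi$. At the finite rate $\mathsf D_{zz'}(dy)$, a packet of size $y>0$ arrives and the chain moves from $z$ to $z'$, where $z'=z$ is allowed. Put
$$\mathsf F(\theta)=\mathsf G+\int(e^{\theta y}-1)\mathsf D(dy)-\theta\,\mathrm{Id}.$$
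Assume the load is less than one, and that the Perron eigenvalue $\bar\kappa$ of $\mathsf F$ vanishes at some $\delta>0$ near which $\mathsf F$ is finite. Let $l,h$ be the Perron eigenvectors at $\delta$, with $\pi h=1$.

**Theorem 5 (the conjecture of [6]).** We have $\varrho:=\int y\,\pi\mathsf D(dy)h<1$, and the tail constant of the workload satisfies
$$\alpha_N\sim\frac{1-\varrho}{\bar\kappa'(\delta)}\Big(\frac{l\mathbf 1}{lh}\Big)^N .$$

By Theorem 3, fluid sources at fixed load have an extra factor $N^{-1/2}$.

We do not treat heavy traffic with bounded $n$ (see [12]), capacities near the total peak rate, or $x\gg d$ for non-Markov sources, where heavy tails can dominate [21].

Below, $c$ and $K$ are positive constants depending only on the types, on $\eta$, and on bounds explicitly assumed. The symbol $\asymp$ means equality up to such constants.

## 3. Exact identities

By (H2) and the ergodic theorem, $X(t)/t\to-d$ almost surely.

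Formula (1) is an instance of Siegmund duality [18]. Suppose $X$ first reaches $x$ at time $t$ without having been negative. A buffer started empty at $-t$ is then full at $0$, and by monotonicity so is the stationary buffer. Conversely, if the buffer is full at $0$ and was last empty at $-t$, then $X\ge0$ on $[0,t]$ and $X(t)\ge x$. So the buffer is full exactly when $Q'\ge x$, which proves (1).

We treat two nonincreasing functions $U$ together.

* **Overflow:** $g\ge0$ is bounded and Lipschitz, $U(y)=E[g(R(0)/\sigma);Q>y]$, and $\mathcal E_t=\{S\ge0\text{ on }[0,t]\}$.
* **Loss:** $g(y)=y^+$, $U=L/\sigma$, and $\mathcal E_t=\{0\le S\le S(t)\text{ on }[0,t]\}$.

The next identity is of Beneš–Rice type; compare [3].

**Lemma 6.** For continuous $f\ge0$ with compact support in $(0,\infty)$,
$$\int fU=\int_0^\infty E\big[R(0)^+g(R(t)/\sigma)f(S(t));\,\mathcal E_t\big]\,dt .$$
The times $t\ge T$ contribute at most $E[g(R(0)/\sigma);\sup_{t\ge T}X(t)>0]\int f$.

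*Proof.* Substituting the running maximum of $X$ gives
$$\int_0^Qf=\int_0^\infty f(X(t))R(-t)^+\mathbf 1\{X(t)=\max_{[0,t]}X\}\,dt .$$
For $Q'$, insert the indicator that $X\ge0$ on $[0,t]$. The part $t\ge T$ is at most $\int f$, and it vanishes unless $\sup_{t\ge T}X>0$. Multiply by $g(R(0)/\sigma)$, take expectations, and shift time by $t$. ∎

**Lemma 7.** If $\Phi\ge0$ is convex and $\Phi\ge1$ on $[0,\infty)$, then
$$P\Big(\sup_{t\ge T}X(t)>0\Big)\le2E\Phi(X(T)/T)+2\int_T^{2T}E\Big|\frac{d}{ds}\Phi(X(s)/s)\Big|\,ds .$$

*Proof.* The variables $M_j=\sup_{T\le s\le2T}\Phi\big((X(jT+s)-X(jT))/s\big)$ form a stationary sequence. If $t=kT+s$ with $T\le s<2T$, convexity gives $\Phi(X(t)/t)\le\frac2{k+1}\sum_{j=0}^kM_j$. The maximal ergodic inequality bounds the probability by $2EM_0$, which is at most the right side. ∎

By stationarity, $E\exp(\theta\int_{-u}^{t-u}R)$ does not depend on $u$. Differentiating in $u$ gives $E^{\theta,t}R(0)=E^{\theta,t}R(t)=:m(\theta,t)$. With covariances taken under $P^{\theta,t}$, it follows that
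$$\Lambda_t=\theta m,\qquad\Lambda_{tt}=\theta^2\operatorname{Cov}(R(0),R(t)),\qquad m_\theta=\operatorname{Cov}(R(0),S(t))=\operatorname{Cov}(R(t),S(t)).$$
These derivatives are continuous, since $R$ is bounded and continuous in probability. Wherever $\theta(t)$ exists, the implicit function theorem gives
$$I'=-\theta m,\qquad I''=\frac{\Lambda_{\theta t}^2}{V}-\Lambda_{tt}=-\theta^2v_{01}+\frac{m(m+2\theta m_\theta)}{V}.\tag{2}$$
Let $\mu(u)=E^{\theta,t}S(u)$. Then $\mu'(u)=e^{-\Lambda}E[R(0)\exp(\theta\int_{-u}^{t-u}R)]$, so
$$\mu''(u)=\theta\operatorname{Cov}\big(R(u),R(0)-R(t)\big).\tag{3}$$

## 4. Estimates under tilting

Consider one source. Its jumps form a simple stationary point process of finite intensity. By Korolyuk's theorem, the probability of a jump in $[0,t]$ is asymptotic to the mean number of jumps as $t\to0$. This gives:

**(S)** Up to an error $o(t)$ in total variation, the path on $[0,t]$ has at most one jump, and a single jump $a\to a'$ in $du$ has probability $q_{aa'}\,du$.

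In particular $\gamma(t)=\gamma(0)-\gamma_1|t|+o(t)$, and $\gamma_1>0$ by (H2).

Write $A(u,t)=\int_u^tr$, $A(t)=A(0,t)$ and $D(u)=r(u)-A(t)/t$. Fix $K_0>1$. An *admissible tilt* has density proportional to $\exp\int_0^t\varphi r$, where $\varphi$ is deterministic, $0\le\varphi\le K_0/(t\wedge1)$, and either $t\le K_0$ or the source is Markov.

**Lemma 8.** The following hold uniformly over admissible tilts.

(a) For $0\le u\le u+s\le t$,
$$\operatorname{Var}A(u,u+s)\asymp s(s\wedge1),\qquad|\operatorname{Cov}(r(u),r(u+s))|\le Ke^{-cs},$$
and a jump occurs in $[u,u+s]$ with probability at most $Ks$. Also $E(A(t)-EA(t))^4\le K(\operatorname{Var}A(t))^2$.

(b) For $0\le u\le(1-1/K_0)t$ and real $\beta_0,\beta_1,\beta_2$,
$$\operatorname{Var}\big(\beta_0A(u)/u+\beta_1r(t)+\beta_2A(u,t)\big)\ge c(t\wedge1)\Big(\frac{\beta_0^2}{u\vee1}+\beta_1^2\Big).$$
Here $A(u)/u$ means $r(0)$ when $u=0$.

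(c) Let $\Delta\neq0$ be the difference of two values of $r$. If $t\le K_0$, then
$$1-|Ee^{iyA(t)/t}|^2\ge\begin{cases}cy^2,&|y|\le1,\\ c\,(t+\sin^2(\Delta y/2)),&1\le|y|\le K_0 .\end{cases}$$
For a Markov source, $|E[e^{iyA(t)}\mid Z(0),Z(t)]|\le e^{-cty^2}$ when $t\ge1$ and $|y|\le K_0$.

(d) If $\varphi\equiv\theta$, then $|ED(u)|\le K\theta(t\wedge1)^2$ for $0\le u\le t$.

*Proof. Bounded $t$.* The density is bounded above and below. Variances and the quantities $1-|Ee^{iW}|^2$ are expectations of nonnegative functions of two independent copies. It therefore suffices to prove the lower bounds without a tilt. The upper bounds are immediate.

By (H2) and Wiener's lemma, the spectral measure of $r-Er$ has no atoms. The Fourier transform of a nonzero signed measure $\rho$ on $[0,1]$ has only countably many zeros. Hence $\operatorname{Var}\int r(ts)\rho(ds)>0$ for every $t>0$. Together with continuity and $\gamma(0)>0$, this gives (a).

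Up to a scalar, the variables in (b) correspond to a compact family of nonzero measures $\rho$. This proves (b) for $t$ bounded below. As $t\to0$, put $H(s)=\rho([0,s])$. Uniformly over the family, the variance equals
$$\gamma(0)H(1)^2-2\gamma_1t\int_0^1H\,(H(1)-H)+o(t)\ \ge\ (\gamma(0)-\gamma_1t)H(1)^2+\gamma_1t\int_0^1H^2+o(t).$$
This is at least $ct$ by compactness.

In (c), the case $|y|\le1$ follows from (a), since $0\le A(t)/t\le1$. The law of $A(t)$ is nonlattice: otherwise the continuous function $u\mapsto A(u,u+t)$ would be constant, and $r$ would be periodic, contrary to (H2). Compactness now gives (c) for $t$ bounded below. For small $t$, two independent copies are constant at values differing by $\Delta$ with probability at least $c$, which gives the sine term. By (S), up to mass $o(t)$ the law of $A(t)/t$ dominates $tq_{aa'}$ times the uniform law between $a$ and $a'$. Pairing this with a constant copy gives the term $ct$.

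*Markov sources, $t\ge1$.* The tilted chain is an inhomogeneous Markov chain. All untilted time-one transition probabilities are positive. So the expected tilt weight after a given time, conditional on the state at that time, varies with the state by a bounded factor. The same holds for the weight before that time. Hence the law of the path on any interval of length at most $2$ has density bounded above and below.

Doeblin's condition follows, and with it uniform exponential mixing. This gives the upper bounds in (a). The density bound gives the lower bound for $s\le1$.

Cut a longer interval into blocks of lengths in $[1,2]$, and condition on $Z$ at their endpoints. The blocks become independent, and each has a law comparable to an untilted bridge. Under such a bridge the integral of $r$ has an absolutely continuous component. By compactness, each block has conditional variance at least $c$, and conditional characteristic function of modulus at most $e^{-cy^2}$ for $|y|\le K_0$. This completes (a) and (c).

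For (b) we may assume $t$ is large. Call the variable $W$. Conditioning on the path up to $u$ and on block endpoints in $[u,t]$ gives
$$\operatorname{Var}W\ge c\beta_2^2(t-u)\ge c\operatorname{Var}(\beta_2A(u,t)).$$
Hence $\operatorname{Var}(\beta_0A(u)/u+\beta_1r(t))\le K\operatorname{Var}W$. By (a), these last two terms have correlation $O(e^{-c(t-u)})$, and (b) follows.

*Part (d).* We have $ED(u)=0$ at $\theta=0$. Its $\theta$-derivative $\operatorname{Cov}(D(u),A(t))$ is $O(1)$ by (a). For $t\le1$ it is $O(t^2)$, because $D$ vanishes unless there is a jump. ∎

**Lemma 9.** Let $P^{\theta,t}$ be admissible for each of $N\ge2$ sources, and split the sources into two halves. Let $W_i$ be a function of source $i$ with values in a normed space. For $1\le q\le4$ and any interval $\mathcal J$,
$$E^{\theta,t}\Big[\big\|\textstyle\sum_iW_i\big\|^q;\,S(t)\in\mathcal J\Big]\le\dfrac{K(|\mathcal J|+t\wedge1)}{\sqrt{Nt(t\wedge1)}}\ \max_{\text{halves}}E^{\theta,t}\big\|\sum_{i\in\text{half}}W_i\big\|^q .$$
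The fraction also bounds $P^{\theta,t}(S(t)\in\mathcal J)$.

*Proof.* Esseen's inequality says that a real variable $W$ lies in a given unit interval with probability at most $K\int_{-1}^1|Ee^{iyW}|\,dy$. With Lemma 8(c), it shows that the fraction bounds the conditional probability of $S(t)\in\mathcal J$ given either half. Now use $\|W+W'\|^q\le8\|W\|^q+8\|W'\|^q$. ∎

Under $P^{\theta,t}$ put $Y(u)=\sigma^{-1}\sum_i(D_i(u)-ED_i(u))$. Then
$$R(u)=\frac{S(t)}t+\sum_iED_i(u)+\sigma Y(u)=\mu'(u)+\sigma Y(u)+\frac{S(t)-\mu(t)}t.\tag{4}$$

We need two more facts for bounded $t$. First, (H3) gives $\Lambda(\theta,t)\ge\eta N\theta t-KN$. By convexity, $\Lambda_\theta\ge\eta Nt/2$ once $\theta t$ exceeds a constant. Below that constant $\Lambda_{\theta\theta}\asymp Nt^2$, and $\Lambda_\theta(0,t)=-dt$. Therefore
$$x/t\le\min(Kd,\eta N/2)\quad\Longrightarrow\quad\theta(t)\text{ exists and }\theta(t)\asymp\varepsilon/t.\tag{5}$$
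The same argument gives $\lambda_0\asymp\varepsilon$ and $I_0\le KN\varepsilon^2$.

Second, for bounded $\lambda\ge0$, Taylor's formula about $A(t)/t$ gives
$$Ee^{\lambda r(0)}-Ee^{\lambda A(t)/t}\asymp\frac{\lambda^2}{t}E\int_0^tD^2=\lambda^2\big(\gamma(0)-\operatorname{Var}(A(t)/t)\big)\asymp\lambda^2t .$$
Hence
$$\Lambda_0(\lambda)-\Lambda(\lambda/t,t)\asymp N\lambda^2t.\tag{6}$$

## 5. The relevant times

It suffices to prove Theorem 1 along a further subsequence of any subsequence. So we may assume one of two cases.

* **Case B:** $w$ is bounded.
* **Case M:** all types are Markov and $w\to\infty$.

Put $t_0=w^2/\tau$ and $\ell=\tau/\varepsilon$. In Case B, $t_0\asymp w\asymp\tau$. In Case M, $\tau=1$. In both cases
$$x/t_0=N\varepsilon\tau=\sigma\sqrt n,\qquad\varepsilon\sigma=\sqrt n,\qquad\ell/x\le1/n .$$

**Lemma 10.** There are $T$, constant in Case B and infinite in Case M, and functions $\vartheta$ and $\omega\ge1$ on $(0,T)$ such that the following hold for large $n$. Write $\hat J(t)=J(\vartheta(t),t)$.

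(a) For all $t<T$, $\vartheta(t)\asymp\varepsilon/(t\wedge1)$ and $\hat J(t)\ge I_*$.

(b) $G\subset(0,T)$. On $G$ we have $\vartheta=\theta\asymp1/\ell$, $t\asymp t_0$, $V\asymp Nw^2$ and $|m|\le K\sigma n^{1/4}$.

(c) $\nu(G)\ge ce^{-I_*}/\sqrt{Nn}$ and $\int_G(m/\sigma)^2d\nu\le K(\tau/w)^2\nu(G)$.

(d) Off $G$ we have $\hat J\ge I_*+c\sqrt n\,\omega$. Moreover $\int e^{-\omega}dt\le Kw$, $\tau/t\le K\omega$, and $t_0/t+(t\wedge1)/\tau\le K\omega^3$.

(e) In Case B, $E[g(R(0)/\sigma);\sup_{t\ge T}X(t)>0]=o(\sigma\nu(G))$.

*Proof.* We construct an interval $\mathcal I$ of length $O(w)$, on which $t\asymp t_0$ and $\omega=O(1)$, such that
$$\hat J\ge I_*+cn\omega\quad\text{outside }\mathcal I\text{ and at its endpoints},\tag{7}$$
$$\hat J'\text{ is Lipschitz on }\mathcal I\text{ with constant }Kn/w^2.\tag{8}$$

If $\vartheta=\theta\asymp1/\ell$ on $\mathcal I$, then (8) follows from (2). Indeed, Lemma 8 and (4) give $V\asymp Nw^2$, $|m|\le KN\varepsilon\tau$ and $|m_\theta|\le KN\tau$. Also $|v_{01}|\le K\sigma^2\tau^2/w^2$. In Case B this holds because $v_{jj}\le\sigma^2EY(jt)^2\le K\sigma^2$. In Case M it holds by the decay of covariances.

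*Construction in Case B.* Put $n_1=N\varepsilon^2\ge n$. Take $t$ to be a large constant multiple of $\tau$, so that (5) applies. Then (6) gives
$$I_*\le I_0+Kn\le Kn_1.\tag{9}$$
Fix a constant $K_1\ge4I_*/n_1+4$. A centered variable $W$ with $|W|\le1$ satisfies $\log Ee^{\lambda W}\le\lambda^2e^\lambda\operatorname{Var}W$. Since $\operatorname{Var}(A(s)/s)\to0$, there is a constant $T$ with
$$\Lambda(2K_1\varepsilon/s,s)\le-K_1n_1\qquad(s\ge T).\tag{10}$$
In particular $I(s)\ge I_*+n$ for $s\ge T$.

Put $\omega=\tau/t+t/\tau$. For $t\le T$, (6) gives $J(\lambda_0/t,t)\ge I_0+cn\omega$. Let $\mathcal I=[\tau/K_2,\min(K_2\tau,T)]$ with $K_2$ large. Outside $\mathcal I$ put $\vartheta=\lambda_0/t$. On $\mathcal I$ let $\vartheta(t)$ maximize $J(\cdot,t)$ over $[0,\Theta]$. After passing to a subsequence, we choose $\Theta$ in one of two ways.

* If $\varepsilon\tau\to0$, take $\Theta=\infty$. Then (5) applies on $\mathcal I$, and $\vartheta=\theta$.
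* If $\varepsilon\tau\ge c$, then $n\asymp N$, $w\asymp1$ and $\mathcal I\subset[t_-,T]$ for a constant $t_->0$. Uniformly on $\mathcal I$,
$$P^{\Theta,t}(r(0)\ne p)\le\frac{E[e^{\Theta(A(t_-)-pt_-)};\,r(0)\ne p]}{P(r\equiv p\text{ on }[0,T])}\to0\qquad(\Theta\to\infty).$$
Fix a constant $\Theta\ge\max(\lambda_0/t_-,2K_1/T)$ with $m(\Theta,t)\ge\eta N/2$ on $\mathcal I$. On $[0,\Theta]\times\mathcal I$, the second derivatives of $\Lambda$ are $O(N)$ and $\Lambda_{\theta\theta}\ge cN$. So $\vartheta\asymp1$, $\vartheta$ has Lipschitz constant $O(1)$, and $\hat J'=-\vartheta\,m(\vartheta,t)$ satisfies (8).

In both subcases, (7) follows from (9), (10) and the bound on $J(\lambda_0/t,t)$.

*Construction in Case M.* For $t\ge1$ and bounded $\theta\ge0$, Perron–Frobenius theory and analytic perturbation give
$$\Lambda=t\kappa(\theta)+\log b(\theta)+\mathcal R,\qquad\partial_\theta^j\log b=O(N\theta^{2-j}),\qquad\partial_\theta^j\partial_t^k\mathcal R=O(N\theta^{2-j}e^{-ct})\tag{11}$$
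for $j,k\le2$. The powers of $\theta$ arise because, for each source, the cumulant and its $\theta$-derivative at $0$ are proportional to $t$.

Lemma 8(a) gives $\kappa''\asymp N$ on bounded sets. Also $\kappa(0)=0$, $\kappa'(0)=-d$ and $\kappa(\theta)\ge\eta N\theta-KN$. Hence $\delta\asymp\varepsilon$, $\kappa'(\delta)\asymp d$ and $t_1:=x/\kappa'(\delta)\asymp w^2$. For $t\ge1$ and $\delta/2\le\theta\le2\delta$,
$$J(\theta,t)=\delta x+(\theta-\delta)\kappa'(\delta)(t_1-t)-t\,e(\theta)+O(n),\qquad e(\theta)\asymp N(\theta-\delta)^2 .$$
By concavity, $\theta(t)=\delta+O(\varepsilon/w)$ when $t=t_1+O(w)$. Taking $t=t_1$ gives $I_*\le\delta x+Kn$.

For $t\ge1$, the tilt $\delta+\operatorname{sign}(t_1-t)\varepsilon/w$ gives $J\ge\delta x-Kn+cn|t-t_1|/w$. For $t<1$, the tilt $2\delta/t$ gives $J\ge2\delta x/t-Kn\ge I_*+cnw^2/t$. Use these tilts as $\vartheta$ outside $\mathcal I=[t_1-K_2w,t_1+K_2w]$, with $K_2$ large, and put $\vartheta=\theta$ on $\mathcal I$. Then (7) holds with $\omega=1+1/t+|t-t_1|/w$.

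*Consequences.* Let $J_*=\min_{\mathcal I}\hat J$. Since $\hat J\le I$, and $I\ge I_*+cn$ outside $\mathcal I$, we have $J_*\le I_*$.

Suppose $\hat J(t)\le J_*+\sqrt n$. By (7), descent from $t$ cannot reach an endpoint of $\mathcal I$. So (8) gives
$$\hat J'(t)^2\le Knw^{-2}(\hat J(t)-J_*)\le Kn^{3/2}w^{-2}.$$
Hence $|m(\vartheta,t)|\le K\sigma n^{1/4}=o(N)$. This excludes $\vartheta=\Theta$, so $\vartheta=\theta$ and $\hat J(t)=I(t)$. It follows that $J_*=I_*$ and $G=\{\hat J\le I_*+\sqrt n\}$. This proves (a), (b) and the first claim of (d). The rest of (d) is immediate from the definitions of $\omega$.

Applying (8) near a minimizer gives $\int_Ge^{-I}\ge cwn^{-1/2}e^{-I_*}$. It also gives $|\hat J'|\le Kn/w$ on $\mathcal I$. Integrating by parts and using (7),
$$\int_GI'^2e^{-I}\le\int_{\mathcal I}\hat J''e^{-\hat J}+\frac{Kn}we^{-I_*-cn}\le\frac{Kn}{w^2}\int_Ge^{-I}.$$
Since $|I'|\asymp(\sqrt n/\tau)|m|/\sigma$ and $V\asymp Nw^2$, this proves (c).

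For (e), apply Lemma 7 with $\Phi(y)=e^{K_1\varepsilon y}$. We have $\|R(-s)-X(s)/s\|_2\le\sqrt N$. So (10) and Cauchy–Schwarz give
$$P\Big(\sup_{t\ge T}X>0\Big)\le K\sqrt{n_1}\,e^{-K_1n_1/2}.$$
Since $\tau\ge1/n_1$, we have $Eg(R(0)/\sigma)^2\le Kn_1^2$. By (c), $\sigma\nu(G)\ge ce^{-I_*}/\sqrt{n_1}$. Cauchy–Schwarz and the choice of $K_1$ now give (e). ∎

## 6. Near-optimality forces the mean path upward

**Lemma 11.** For large $n$, $t\in G$ and $\mu(u)=E_tS(u)$,
$$\mu(u)/u\ge m+c\,\sigma\sqrt n\,\min(u/\tau,1),\qquad0<u\le t .$$

*Proof.* We have $\mu(t)=x$. By (4) and Lemma 8(d), $|\mu'|\le K\sigma\sqrt n\asymp x/t$. So there is $c_1>0$ with $\mu(u)\ge x/2$ for $u\ge(1-c_1)t$. Since $m=o(\sigma\sqrt n)$, the claim holds in this range.

Let $u\le(1-c_1)t$. Put $\theta'=\vartheta(t-u)\asymp1/\ell$, and let $P'$ have density proportional to $e^{\theta'(S(t)-S(u))}$. By stationarity and Lemma 10(a), the relative entropy of $P_t$ with respect to $P'$ is
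$$\mathcal H=I(t)-\hat J(t-u)+\theta'\mu(u)\le\sqrt n+\theta'\mu(u).$$
On the other hand, join $P'$ at $s=0$ to $P_t$ at $s=1$ by an exponential family. Its members are products of admissible tilts, so Lemma 8(b) gives
$$\mathcal H=\int_0^1s\operatorname{Var}_s\big(\theta S(u)+(\theta-\theta')(S(t)-S(u))\big)\,ds\ge\frac{cN\tau\theta^2u^2}{u\vee1}.$$

Write $u=\tau a$ and $M(a)=(\mu(u)-mu)/\ell$. The two bounds and Lemma 10(b) give
$$M(a)\ge cna(a\wedge1)-K\sqrt n-Kn^{3/4}a .$$
Hence $M(a)\ge cna(a\wedge1)$ for $a\ge n^{-1/5}$, with a smaller $c$.

For smaller $a$, use (3) and independence:
$$|\mu''(u)-\mu''(0)|\le\theta\sum_i\big|\operatorname{Cov}\big(r_i(u)-r_i(0),\,r_i(0)-r_i(t)\big)\big|\le K\theta Nu .$$
Thus $|M''(a)-M''(0)|\le Kna$. Since $M(0)=M'(0)=0$, the ratio $M(a)/a^2$ varies by $o(n)$ on $(0,n^{-1/5}]$. It is at least $cn$ at the right endpoint, so it is at least $cn/2$ throughout.

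Finally, $\mu(u)/u-m=M(a)/(\varepsilon a)$ and $n/\varepsilon=\sigma\sqrt n$. ∎

## 7. Proof of Theorem 1

Let $f$ be a continuous probability density supported in $[-1,1]$, and put $f_x(y)=\ell^{-1}f((y-x)/\ell)$. For $t\in G$ define
$$d\mathsf M_t=\sqrt{2\pi V}\,f_x(S(t))\,e^{-\theta(S(t)-x)}\,dP_t,\qquad c_f(t)=\int f(z)e^{-\theta\ell z}dz .$$
By Lemma 9, $\mathsf M_t$ has bounded mass, and moment bounds for half-sums under $P_t$ transfer to full sums under $\mathsf M_t$. In particular $\mathbf Y=(Y(0),Y(t))$ has bounded fourth moments under $\mathsf M_t$, because $E_tD_i(u)^2\le K\tau$, $|D_i|\le1$ and $N\tau\ge n$.

**Lemma 12.** Uniformly in $t\in G$,
$$\int_{\mathcal E_t}R(0)^+g(R(t)/\sigma)\,d\mathsf M_t=c_f(t)\,E[\xi_0^+g(\xi_1/\sigma)]+o\big(\sigma(1+m^2/\sigma^2)\big).$$

*Proof. Step 1: the estimate without $\mathcal E_t$.* We use the Fourier method for local limit theorems [5, Ch. 10]. Take any sequence of times $t\in G$, and put $\tilde S=(S(t)-x)/\sqrt V$. We may assume that $\theta\ell$ and the covariance matrix of $(\tilde S,\mathbf Y)$ converge.

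By Lemma 8(a) and Lyapunov's theorem, $(\tilde S,\mathbf Y)$ has a Gaussian limit under $P_t$. In that limit, the law of $\mathbf Y$ given $\tilde S=0$ is that of $\zeta\sim\mathcal N(0,\lim v/\sigma^2)$.

Fix $\beta\in\mathbb R^2$ and put $\chi(y)=E_te^{iy\tilde S+i\beta\cdot\mathbf Y}$. Let $\psi$ be continuous and integrable, with compactly supported Fourier transform. Then
$$\frac{\sqrt{2\pi V}}\ell E_t\Big[\psi\Big(\frac{S(t)-x}\ell\Big)e^{i\beta\cdot\mathbf Y}\Big]=\frac1{\sqrt{2\pi}}\int\hat\psi\Big(\frac{\ell y}{\sqrt V}\Big)\chi(y)\,dy.\tag{12}$$
Here $\ell/\sqrt V\to0$, and the integral is over $|y|\le K\sqrt V/\tau$.

In Case M, condition on all the states at times $0$ and $t$. Lemma 8(c) gives $|\chi(y)|\le e^{-c(y+o(1))^2}$.

In Case B, the inequality $\sin^2(a+b)\ge\frac12\sin^2a-b^2$ gives, for real variables $W,W'$,
$$1-|Ee^{i(W+W')}|^2\ge\tfrac12(1-|Ee^{iW}|^2)-\operatorname{Var}W' .$$
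Put $y'=yt/\sqrt V\asymp y/\sqrt N$, so that $|y'|\le K$. Since $\operatorname{Var}(\beta\cdot\mathbf Y)\le K$,
$$|\chi(y)|\le K\exp\Big(-\tfrac14\sum_i\big(1-|E_te^{iy'A_i(t)/t}|^2\big)\Big).$$
For $|y'|\le1$ this is at most $Ke^{-cy^2}$. Apply Lemma 8(c) to the most numerous type. The remaining range contributes at most
$$K\sqrt N\,e^{-cN\tau}\int_{-K}^Ke^{-cN\sin^2(\Delta y'/2)}dy'\le Ke^{-cN\tau}\to0 .$$

In both cases, dominated convergence shows that (12) tends to $(\int\psi)\,Ee^{i\beta\cdot\zeta}$. Apply this to $\psi(z)=\psi_0(z)e^{isz}$ for all real $s$, where $\psi_0$ is one strictly positive function of the same kind. Lévy's continuity theorem shows that $\sqrt{2\pi V}/\ell$ times the law of $((S(t)-x)/\ell,\mathbf Y)$, weighted by $\psi_0(z)$, converges weakly to $\psi_0(z)dz\otimes\operatorname{law}(\zeta)$. Hence the image of $\mathsf M_t$ under $\mathbf Y$ converges weakly to $\lim c_f\cdot\operatorname{law}(\zeta)$.

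By (4), $R(jt)/\sigma=m/\sigma+Y(jt)+O(n^{-1/2})$ on the support of $\mathsf M_t$. The functions
$$(y_0,y_1)\mapsto\frac{(m/\sigma+y_0)^+\,g(m/\sigma+y_1)}{1+m^2/\sigma^2}$$
are locally equicontinuous and bounded by $K(1+y_0^2+y_1^2)$. The fourth-moment bound now gives the estimate without $\mathcal E_t$.

*Step 2: the complement of $\mathcal E_t$.* Put $\bar Y(u)=u^{-1}\int_0^u(Y(s)-Y(0))\,ds$. By (4) and Lemma 11,
$$S(u)/u-R(0)\ge\sigma\big(c\sqrt n\min(u/\tau,1)+\bar Y(u)\big).\tag{13}$$
We claim that, for $0<a\le1$,
$$\int\sup_{u\le a\tau\wedge t}\bar Y(u)^2\,d\mathsf M_t\le Ka,\qquad\int\sup_{u\le t}\bar Y(u)^2\,d\mathsf M_t\le K.\tag{14}$$
It suffices to prove these bounds under $P_t$ for each half of the sources.

Lemma 8(a) gives $\|Y(s)-Y(0)\|_2\le K\sqrt{s/\tau}$. Hence $\sup_{s/2\le u\le s}|\bar Y(u)|$ has $L^2$ norm at most $K\sqrt{s/\tau}$. Summing over dyadic scales gives the first bound, and the second in Case B.

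In Case M, write $Y(s)-Y(0)=\tilde R(s)-\tilde R(0)$ with $\tilde R=(R-E_tR)/\sigma$. We have $\|\tilde R(s)\|_2\le K$ and $\|\int_0^u\tilde R\|_2\le K\sqrt u$. So the supremum of $|u^{-1}\int_0^u\tilde R|$ over $j^2\le u\le(j+1)^2$ has second moment at most $K/j^2$. Summing over $j$ completes (14).

Let $W=\sigma^{-1}\sup_{0<u\le t}(R(0)-S(u)/u)^+$. By (13) and (14), for every $\iota>0$,
$$\mathsf M_t(W>\iota)\le Ka/\iota^2+K/(a^2n).$$
Thus $W\to0$ in $\mathsf M_t$-measure. If $S$ is negative somewhere on $[0,t]$, then $R(0)^+\le\sigma W$. Split according to whether $W\le\iota$, and use Cauchy–Schwarz with the fourth-moment bound. This shows that such paths contribute $o(\sigma(1+m^2/\sigma^2))$.

In the loss case we must also exclude paths with $S(u)>S(t)$ for some $u$. The time-reversed sources satisfy the same hypotheses and have the same $\Lambda$, $I$ and $G$. The same argument applies to them, with $R(t)^+$ as the small factor. ∎

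Apply Lemma 6 to $f_x$. The times in $G$ contribute the $\nu$-integral of the left side of Lemma 12. By Lemma 10(c), the error integrates to $o(\sigma\nu(G))$. The times $t\ge T$ contribute $o(\sigma\nu(G))$ by Lemma 10(e).

For $t<T$ outside $G$, drop $\mathcal E_t$ and change measure to $P^{\vartheta(t),t}$. On the support of $f_x(S(t))$, (4) and Lemmas 8 and 10(d) give
$$\vartheta|S(t)-x|\le K\omega,\qquad|R(u)|/\sigma\le K\sqrt n\,\omega^3+|Y(u)| .$$
Also $EY(u)^2\le K\omega^3$. By Lemma 9, the integrand is at most $K\sigma ne^{K\omega-\hat J}/(w\sqrt N)$. By Lemma 10(c,d), its integral is at most
$$K\sigma ne^{-I_*-c\sqrt n}/\sqrt N=o(\sigma\nu(G)).$$
We have proved
$$\int f_xU=\int_Gc_f\,E[\xi_0^+g(\xi_1/\sigma)]\,d\nu+o(\sigma\nu(G)),$$
and the main term is $O(\sigma\nu(G))$.

Take $f$ supported in $[0,\iota]$, and then in $[-\iota,0]$. Since $U$ is monotone, the two values of $\int f_xU$ bracket $U(x)$. In both cases $c_f=1+O(\iota)$. Letting $\iota\to0$ gives
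$$U(x)=\int_GE[\xi_0^+g(\xi_1/\sigma)]\,d\nu+o(\sigma\nu(G)).$$

It remains to see that the error is relatively small. Lemma 8(b) with $u=0$, together with $v_{jj}\le K\sigma^2$, shows that the eigenvalues of $(v_{jk})$ are $\asymp\sigma^2$. By Lemma 10(c), $|m|\le K\sigma$ on at least half the $\nu$-mass of $G$. So the main term is at least $c\sigma\nu(G)$, both for $g=1$ and for $g(y)=y^+$. ∎

## 8. Evaluating the integral

**Proof of Corollary 2.** The functions $\theta$, $I/N$, $m/N$, $V/N$ and $v/N$ do not depend on $N$. The sets $G$ lie in a fixed compact subset of $(0,\infty)$, and $I$ is lower semicontinuous. So $G$ shrinks to $t_*$. By (2), $m(t_*)=0$ and $I''(t_*)=-\theta^2v_{01}$. Laplace's method gives
$$\nu(G)\sim\frac{e^{-I_*}}{\theta\sqrt{V|v_{01}|}}.$$
It also shows that, under $\nu$ normalized on $G$, the mean $m=-I'/\theta$ is asymptotically centered normal with variance $|v_{01}|$, with convergence of moments.

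Mixing over $m$ adds $|v_{01}|$ to every entry of $(v_{jk})$, which cancels the off-diagonal entries. So $\xi_0$ and $\xi_1$ become independent centered normals with variances $v_{jj}+|v_{01}|$. Theorem 1 gives all three assertions. ∎

**Proof of Theorem 3.** We are in Case M. By (11), uniformly on $\mathcal I$,
$$\theta\sim\delta,\qquad V\sim t_1\kappa''(\delta),\qquad\Lambda_{\theta t}\sim\kappa'(\delta),\qquad\Lambda_{tt}=O(ne^{-cw^2}).$$
Hence $I''\sim\kappa'(\delta)^2/V\asymp n/w^2$, and Laplace's method gives $\nu(G)\sim e^{-I_*}/\kappa'(\delta)$.

By Lemma 10(c), $m/\sigma\to0$ in mean square under normalized $\nu$. As $t\to\infty$, the tilted laws of $Z_i(0)$ and $Z_i(t)$ approach the laws proportional to $\pi_ih_i$ and $l_i$, uniformly for bounded $\theta$. Thus $v_{jj}\sim s_j^2\asymp N$ and $v_{01}=o(N)$. The two integrals in Theorem 1 are therefore asymptotic to $\nu(G)s_0/\sqrt{2\pi}$ and $\nu(G)s_0s_1/(2\pi)$.

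At a minimizer $t_*$ we have $\Lambda_t=0$. By (11), $\kappa(\theta)=O(ne^{-cw^2})$, so $\theta-\delta=O(\varepsilon e^{-cw^2})$. Therefore
$$I_*=J(\delta,t_*)+O\big(V(\theta-\delta)^2\big)=\delta x-\log b(\delta)+O(ne^{-cw^2}).$$
The error tends to zero because $w^2/\log n\to\infty$. For the last assertion, choose $x=x_N$ so large that also $e^{\delta x}P(Q>x)/\alpha_N\to1$. ∎

## 9. Proof of Theorem 4

Put $\mathfrak p=N^{-1/2}e^{-I_0}$, and let $P^0$ have density $e^{\lambda_0R(0)+I_0}$. Here $\lambda_0\asymp1$. Under $P^0$, $R(0)$ is centered with variance $\asymp N$. The Berry–Esseen theorem gives
$$P(R(0)\ge y)\le K\mathfrak pe^{-\lambda_0y}\quad(y\in\mathbb R),\qquad P(R(0)\ge1)\ge c\mathfrak p.\tag{15}$$
With probability at least $c$, $\Gamma$ has no jump before time $2B/N$. So $P(Q^\circ>x)$ and $L^\circ(x)$ are at least $c\mathfrak p$.

It now suffices to show that the laws of $(R(0),Q,Q')$ in the two models, restricted to $Q>0$, differ by $o(\mathfrak p)$ in total variation. The weight $R(0)^+$ in (1) is controlled by (15). Fix $H\ge1$ and put $T=H/N$.

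*Late times for $X$.* For $T\le s\le2T$, (6) gives $\Lambda(\lambda_0/s,s)\le-I_0-cH$. Under $P^{\lambda_0/s,s}$, Lemma 9 shows that $S(s)/s$ lies in any given unit interval with probability at most $K/\sqrt N$. The integral of $|R(0)-S(s)/s|=|\sum_iD_i(0)|$ over that event is at most $KH/\sqrt N$. Undo the tilt and sum over unit intervals in $[-1,\infty)$. By stationarity, Lemma 7 with $\Phi(y)=(1+y)^+$ gives
$$P\Big(\sup_{t\ge T}X>0\Big)\le KHe^{-cH}\mathfrak p .$$

*Late times for $X^\circ$.* Let $\Psi(\lambda)=\int(e^{\lambda y}-1)\Pi(dy)$. Jumps into and out of each value have equal intensity, so $\Psi(\lambda_0)=0=\Psi(0)$. Also $\Psi''\asymp N$ on $[0,\lambda_0]$. With $\bar\Gamma(t)=t^{-1}\int_0^t\Gamma$, this gives
$$\log Ee^{\lambda_0\bar\Gamma(t)}=t\int_0^1\Psi(\lambda_0u)\,du\le-cNt .$$
The quantity $t|\bar\Gamma'(t)|$ is at most the number of jumps up to $t$. After tilting by $e^{\lambda_0\bar\Gamma(t)}$, the jumps are Poisson with intensity at most $KN$. Hence $E|\frac d{dt}e^{\lambda_0\bar\Gamma(t)}|\le KNe^{-cNt}$. By (15),
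$$P\Big(\sup_{t\ge T}X^\circ>0\Big)\le K\mathfrak p\,E\sup_{t\ge T}e^{\lambda_0\bar\Gamma(t)}\le Ke^{-cH}\mathfrak p .$$
Outside these late-time events, $Q$ and $Q'$ are determined by the path on $[0,T]$ in both models.

*Early times.* Condition on $(r_i(0))_i$. By (S) and Le Cam's Poisson approximation, the jumps of $u\mapsto R(-u)$ on $[0,T]$ are within $o(1)$, in total variation, of those of a compound Poisson process. Its jump measure $\hat\Pi$ is a sum over the sources, in which a source with $r_i(0)=a'$ contributes
$$\sum_{a\ne a'}\frac{q^i_{aa'}}{P(r_i(0)=a')}\,\delta_{a-a'} .$$
Under $P^0$, the mean of $\hat\Pi$ is $\Pi$. By Hoeffding's inequality, $\|\hat\Pi-\Pi\|\le N^{2/3}$ outside an event of $P^0$-probability $o(N^{-1/2})$. So, for each fixed $y_0$, the two path laws on $[0,T]$ differ by $o(\mathfrak p)$ on $\{|R(0)|\le y_0\}$.

If $R(0)\le-k$, a positive supremum on $[0,T]$ requires at least $k$ sources to jump, or $k$ jumps of $\Gamma$. This has conditional probability at most $K_He^{-2\lambda_0k}$, where $K_H$ depends on $H$. By (15), the range $|R(0)|>y_0$ contributes at most $K_H\mathfrak pe^{-\lambda_0y_0}$. Let $N\to\infty$, then $y_0\to\infty$, then $H\to\infty$. ∎

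## 10. Proof of Theorem 5

Let $\mathbf Z$ be the joint chain, and let $\mathsf F_N$ be the Kronecker sum of $N$ copies of $\mathsf F$. For $0<\theta<\delta$, define row vectors $\phi_z=E[e^{\theta Q};\mathbf Z=z]$ and $\phi^0_z=P(Q=0,\mathbf Z=z)$. The stationary balance equation is
$$\phi\,\mathsf F_N(\theta)=-\theta N\phi^0 .$$
As $\theta\uparrow\delta$,
$$-(\delta-\theta)\mathsf F_N(\theta)^{-1}\to\frac{h^{\otimes N}l^{\otimes N}}{N\bar\kappa'(\delta)(lh)^N},\qquad(\delta-\theta)Ee^{\theta Q}\to\delta\alpha_N .$$
Therefore
$$\alpha_N=\frac{\hat P(Q=0)}{\bar\kappa'(\delta)}\Big(\frac{l\mathbf 1}{lh}\Big)^N,$$
where $\hat P$ has density $\prod_ih(Z_i(0))$. We must show that $\hat P(Q=0)\to1-\varrho>0$.

Let $X_i(t)$ be the work brought by source $i$ in $(-t,0]$, minus $t$. Then $Q=\sup X$ with $X=\sum_iX_i$. Under $\hat P$ the $X_i$ are i.i.d., with cumulant
$$u(\theta,t)=\log\hat Ee^{\theta X_1(t)}=\log\big(\pi e^{t\mathsf F(\theta)}h\big).$$
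This is strictly convex in $\theta$ and vanishes at $0$ and $\delta$. The same is true of
$$\lim_{t\to0}u(\theta,t)/t=\int(e^{\theta y}-1)\,\pi\mathsf D(dy)h-\theta ,$$
whose derivative at $0$ is $\varrho-1$. Hence $\varrho<1$. As $t\to\infty$, $u(\delta/2,t)/t\to\bar\kappa(\delta/2)<0$. It follows that $u(\delta/2,t)\le-ct$ for all $t>0$.

If $X$ is positive somewhere on $[(k-1)/N,k/N]$, then $X(k/N)>-1$. This has $\hat P$-probability at most $e^{\delta/2-ck}$. So, uniformly in $N$,
$$\hat P\Big(\sup_{t\ge H/N}X>0\Big)\le Ke^{-cH}.$$

For fixed $H$, on $[-H/N,0]$ each source brings a single packet in $ds\times dy$ with probability $\pi\mathsf D(dy)h\,ds$, up to a total error $O(N^{-2})$. So on $[0,H]$ the process $X(\cdot/N)$ converges in total variation to the net input of an M/G/1 queue with load $\varrho$. That queue is empty with probability $1-\varrho$. Letting $H\to\infty$ finishes the proof. ∎

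The same residue shows that the work found by an arriving packet has tail constant $\alpha_N\,l\bar{\mathsf D}\mathbf 1/((l\mathbf 1)(\pi\bar{\mathsf D}\mathbf 1))$, where $\bar{\mathsf D}=\int\mathsf D(dy)$. The conjectured form therefore holds for waiting times too.

## References

1. D. Anick, D. Mitra, M. M. Sondhi, Stochastic theory of a data-handling system with multiple sources, *Bell System Tech. J.* 61 (1982).
2. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
3. B. Bensaou, J. Guibert, J. W. Roberts, A. Simonian, Performance of an ATM multiplexer queue in the fluid approximation using the Beneš approach, *Ann. Oper. Res.* 49 (1994).
4. D. D. Botvich, N. G. Duffield, Large deviations, the shape of the loss curve, and economies of scale in large multiplexers, *Queueing Systems* 20 (1995).
5. L. Breiman, *Probability*, Addison-Wesley, 1968.
6. G. L. Choudhury, D. M. Lucantoni, W. Whitt, Squeezing the most out of ATM, *IEEE Trans. Commun.* 44 (1996).
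7. F. Ciucu, S. Mehri, A. Rizk, On ultra-sharp queueing bounds, *IEEE INFOCOM* (2024).
8. C. Courcoubetis, R. Weber, Buffer overflow asymptotics for a buffer handling many traffic sources, *J. Appl. Probab.* 33 (1996).
9. K. Dębicki, M. Mandjes, Exact overflow asymptotics for queues with many Gaussian inputs, *J. Appl. Probab.* 40 (2003).
10. D. Dominici, C. Knessl, Asymptotic analysis by the saddle point method of the Anick–Mitra–Sondhi model, arXiv:math/0307036.
11. N. G. Duffield, Exponential bounds for queues with Markovian arrivals, *Queueing Systems* 17 (1994).
12. C. Knessl, J. A. Morrison, Heavy-traffic analysis of a data-handling system with many sources, *SIAM J. Appl. Math.* 51 (1991).
13. L. Kosten, Liquid models for a type of information buffer problems, *Delft Progr. Rep.* 11 (1986).
14. N. Likhanov, R. R. Mazumdar, Cell loss asymptotics for buffers fed with a large number of independent stationary sources, *J. Appl. Probab.* 36 (1999).
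15. M. Mandjes, Overflow asymptotics for large communications systems with general Markov fluid sources, *Probab. Engrg. Inform. Sci.* 10 (1996).
16. M. Mandjes, J. H. Kim, Large deviations for small buffers: an insensitivity result, *Queueing Systems* 37 (2001).
17. J. A. Morrison, Asymptotic analysis of a data-handling system with many sources, *SIAM J. Appl. Math.* 49 (1989).
18. D. Siegmund, The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes, *Ann. Probab.* 4 (1976).
19. A. Simonian, J. Guibert, Large deviations approximation for fluid queues fed by a large number of on/off sources, *IEEE J. Sel. Areas Commun.* 13 (1995).
20. A. Weiss, A new technique for analyzing large traffic systems, *Adv. Appl. Probab.* 18 (1986).
21. B. Zwart, S. Borst, M. Mandjes, Exact asymptotics for fluid queues fed by multiple heavy-tailed on–off flows, *Ann. Appl. Probab.* 14 (2004).
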